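\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{Tur\'an numbers of non-bipartite graphs\\ with bounded matching number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\begin{abstract}
For every graph $H$ of chromatic number at least $4$, all large $n$
and all $s$, we determine the maximum number of edges of an $n$-vertex
$H$-free graph with matching number at most $s$ in terms of two ordinary
Tur\'an numbers. For $3$-chromatic $H$ the same formula holds outside a
short range of values of $s$ near $n/2$. Inside this range it can fail,
and our bound on the length of the range is tight up to a constant factor.
\end{abstract}

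\section{The main results}
The matching number of a graph is the largest number of pairwise disjoint
edges in it. For a graph or a family of graphs $\LL$, let $\ex(n,\LL)$
be the largest number of edges of an $\LL$-free graph on $n$ vertices.
Let $\ex_s(n,H)$ be the largest number of edges of an $H$-free graph on
$n$ vertices whose matching number is at most $s$. Only the range
$1 \leq s<n/2$ is of interest. Write $t(n,k)=\ex(n,K_{k+1})$.
Alon and Frankl \cite{AF} unified the theorems of Tur\'an \cite{Tu} and
of Erd\H{o}s and Gallai \cite{EG} by showing that for $k \geq 2$ and
all $n \geq 2s+1$
\begin{equation}
\label{eAF}
\ex_s(n,K_{k+1})=\max\{t(2s+1,k),\ s(n-s)+t(s,k-1)\}
\end{equation}
(see also \cite{FWY} for $n \geq 3s+1$). They suggested studying other
forbidden graphs.

Let $H$ be a non-bipartite graph. We assume that it has no isolated
vertices, as these play no role when $n$ is large. Following Gerbner
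\cite{Ge}, let $\F=\F(H)$ be the family of all graphs $H-I$, where $I$ is
an independent set of $H$. There are two natural constructions of
$H$-free graphs with matching number at most $s$. The first is an
$H$-free graph on $2s+1$ vertices together with $n-2s-1$ isolated
vertices. The second is an $\F$-free graph on $s$ vertices, completely
joined to an independent set of size $n-s$. Call a graph of either form
\emph{standard}.

Earlier results for general $H$ deal with the two ends of the range of
$s$. Gerbner \cite{Ge} proved that the second construction is optimal
when $s$ is fixed and $n>n_0(H,s)$, extending a result of \cite{AF} on
color-critical graphs; see also Zhu and Chen \cite{ZC}. Recently Liu, Guo
and Wang \cite{LGW} proved that the first is optimal when
$\chi(H) \geq 4$, $s$ is large and $s>(1/2-\beta)n$, for a small
$\beta=\beta(H)>0$. They asked for the value of $\ex_s(n,H)$ for all
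$1 \leq s<n/2$. Our first result answers this when $\chi(H) \geq 4$.

\begin{theo}
\label{t11}
Let $H$ be a graph with $\chi(H) \geq 4$. For all $n>n_0(H)$ and all
$1 \leq s<n/2$,
\begin{equation}
\label{emain}
\ex_s(n,H)=\max\{\ex(2s+1,H),\ s(n-s)+\ex(s,\F)\},
\end{equation}
and every extremal graph is standard.
\end{theo}

One may expect (\ref{emain}) to hold for every non-bipartite $H$. This is
false, but only when $s$ is very close to $n/2$. Let $q(H)$ be the
smallest size of a color class in a proper coloring of $H$ with $\chi(H)$
colors. As usual, $H$ is color-critical if $\chi(H-e)<\chi(H)$ for some
edge $e$.

\begin{theo}
\label{t12}
Let $H$ be a graph with $\chi(H)=3$ and $q(H)=q$. There are constants
$n_0$ and $C$, depending only on $H$, so that the following hold for all
$n>n_0$ and $1 \leq s<n/2$.
\begin{enumerate}
\item[(i)] If $n>2s+Cs^{1-1/q}$, or if $H$ is color-critical, then
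(\ref{emain}) holds and every extremal graph is standard.
\item[(ii)] In all cases the two sides of (\ref{emain}) differ by at most
$Cs^{2-2/q}$.
\end{enumerate}
\end{theo}

For every $q$ the exponent in (i) is optimal, and the constant $C$ must
depend on $H$.

\begin{theo}
\label{t13}
For all integers $q \geq 1$ and $c \geq 2$ there is a graph $H$ with
$\chi(H)=3$ and $q(H)=q$ for which (\ref{emain}) fails whenever $s$ is
sufficiently large and $n=2s+\lceil cs^{1-1/q} \rceil$.
\end{theo}

We mention two consequences. Put $\chi(H)=k+1 \geq 3$. The two terms in
(\ref{emain}) cross at
$$
n=\Big(\frac{2(k-1)}{k}+\frac{k}{2(k-1)}+o(1)\Big)s,
$$
so Gerbner's formula holds for all $n \geq \max\{5s/2,n_1(H)\}$.
Next, if $H$ is color-critical then $\F$ contains a color-critical graph
of chromatic number $k$. By the theorem of Simonovits \cite{Si} on such
graphs, $\ex(2s+1,H)=t(2s+1,k)$ and $\ex(s,\F)=t(s,k-1)$ for large $s$.
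Thus (\ref{eAF}) remains true with $H$ in place of $K_{k+1}$ for
$s>s_0(H)$ and all $n \geq 2s+1$.

Theorems \ref{t11} and \ref{t12} are proved together in Section 2. As in
\cite{AF}, we start with the Tutte-Berge Theorem and a convexity argument.
The main new step is Claim \ref{c27}, which uses sunflowers to turn an
approximate description of an extremal graph into an exact bound.
Theorem \ref{t13} is proved in Section 3.

\section{Proof}
Fix $H$ with $h$ vertices and chromatic number $k+1 \geq 3$, and put
$q=q(H)$ and $\alpha=1-1/k$. For a set $S$ of vertices of a graph $G$ we
write $G_S$ for the subgraph induced on $S$, $e(S)$ for its number of
edges, and $N_S(v)$ for the set of neighbors of $v$ in $S$. The smallest
chromatic number of a member of $\F$ is $k$. We often use the fact that
in an $H$-free graph the vertices of a copy of a member of $\F$ cannot
have $h$ common neighbors.

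We need three classical results.
\begin{itemize}
\item The Erd\H{o}s-Stone Theorem and the Erd\H{o}s-Simonovits Stability
Theorem \cite{ES,Er,Si}. If the smallest chromatic number in a finite
family $\LL$ is $\ell+1 \geq 2$, then
$\ex(x,\LL)=(1-1/\ell)x^2/2+o(x^2)$. Moreover, an $\LL$-free graph with
$x$ vertices and $\ex(x,\LL)-o(x^2)$ edges differs in $o(x^2)$ edges from
a balanced complete $\ell$-partite graph.
\item The K\H{o}v\'ari-S\'os-Tur\'an Theorem \cite{KST}. A
$K_{q,h}$-free graph on $x$ vertices has $O(x^{2-1/q})$ edges, and a
$K_{q,h}$-free bipartite graph with classes of sizes $w$ and $x$ has
$O(x+wx^{1-1/q})$ edges.
\item The Sunflower Lemma \cite{ER}. For all $a$ and $r$, every
sufficiently long sequence of (not necessarily distinct) sets of size at
most $a$ has $r$ terms all of whose pairwise intersections are equal.
\end{itemize}

The first two lemmas are standard, and go back to the methods of Zykov
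\cite{Zy}, Erd\H{o}s \cite{Er} and Simonovits \cite{Si}.

\begin{lemma}
\label{l21}
Let $(\LL,\ell)$ be $(\{H\},k)$ or $(\F,k-1)$. If $T$ is a set of $h$
vertices of an $\LL$-free graph, then adding a new vertex joined only to
common neighbors of $T$ keeps the graph $\LL$-free. Consequently
$\ex(x,\LL)$ is nondecreasing for $x \geq h$, and
$$
\ex(x+1,\LL)-\ex(x,\LL) \geq (1-1/\ell-o(1))x.
$$
\end{lemma}
\begin{proof}
A copy of a member of $\LL$ through the new vertex avoids some vertex of
$T$, which can take its place. This proves the first assertion, and
adding an isolated vertex gives the monotonicity. By stability, an
extremal graph on $x$ vertices has $h$ vertices in one class, each
adjacent to all but $o(x)$ vertices of the other classes. Taking these as
$T$ gives the last inequality.
\end{proof}

\begin{lemma}
\label{l22}
Fix $\varepsilon,C>0$ and let $x \to \infty$. Let $V_1,\ldots,V_k$ be
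disjoint sets of size at most $Cx$ in an $H$-free graph, and suppose that
only $o(x^2)$ pairs of vertices from distinct sets are non-adjacent. Then
only $O(1)$ vertices have at least $\varepsilon x$ neighbors in every
$V_i$. If $q=1$ there is no such vertex.
\end{lemma}
\begin{proof}
No $q$ vertices have $\Omega(x)$ common neighbors in every $V_i$.
Otherwise choose $h$ of these common neighbors at random in each $V_i$.
With probability $1-o(1)$ the chosen sets are completely joined to each
other, and together with the $q$ vertices they contain $H$. This settles
the case $q=1$.

In general, suppose there are $L=\lceil 2q(C/\varepsilon)^k \rceil$
vertices as in the lemma, and pick $v_i \in V_i$ uniformly and
independently. The expected number of the $L$ vertices adjacent to all
the $v_i$ is at least $2q$, so with probability at least $q/L$ this
number is at least $q$. Hence some fixed $q$ of them are adjacent to all
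the $v_i$ with probability $\Omega(1)$. They have
$\Omega(|V_i|)=\Omega(x)$ common neighbors in every $V_i$, a
contradiction.
\end{proof}

Suppose that Theorem \ref{t11} or Theorem \ref{t12} fails for $H$.
Taking $n_0=C=1,2,\ldots$ we get a sequence of counterexamples $G=(V,E)$,
each extremal for its pair $(n,s)$, with $n \to \infty$. In the rest of
this section the asymptotic notation refers to this sequence, and we
freely pass to subsequences. Put
$$
g=s(n-s)+\ex(s,\F).
$$
To get a contradiction it suffices to show that along a subsequence
either $G$ is standard, or $k=2$, $H$ is not color-critical, and
\begin{equation}
\label{egoal}
n-2s=O(s^{1-1/q}), \qquad |E| \leq g+O(s^{2-2/q}).
\end{equation}

Apply the Tutte-Berge Theorem (see \cite{LP}) to a graph on $V$ which
contains $G$ and has matching number exactly $s$. This gives a partition
of $V$ into a set $B$ of size $b$ and sets $A_1,\ldots,A_m$ of odd sizes
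$a_1 \geq \cdots \geq a_m$, with no edges between distinct sets $A_i$,
so that
$$
\sum_{i=1}^m (a_i-1)=2j, \qquad \mbox{where } j=s-b.
$$
Every graph on $V$ with no edges between distinct sets $A_i$ has matching
number at most $s$. Note that $m=n-s-j$. For any integer $u$ with
$s+j \leq u \leq 2s$ we can therefore delete one vertex from each of
$n-u$ of the sets $A_i$. Since the degrees in $A_i$ are at most
$b+a_i-1$, this shows that
\begin{equation}
\label{eu}
|E| \leq \ex(u,H)+b(n-u)+2j.
\end{equation}

If $s$ is constant we are in the situation of \cite{Ge,ZC}, and the
argument is short. By (\ref{eu}), $s(n-s) \leq |E| \leq bn+O(1)$, so
$b=s$ and $V-B$ is independent. If $G_B$ contains a member of $\F$ then
fewer than $h$ vertices are adjacent to all of $B$, and
$|E| \leq (s-1)n+O(1)$, which is impossible. So $G_B$ is $\F$-free and,
being extremal, $G$ is standard.

From now on $s \to \infty$. The two constructions give
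\begin{equation}
\label{elow}
|E| \geq \ex(2s+1,H)=2\alpha s^2+o(s^2), \qquad
|E| \geq g=sn-\frac{s^2}{2\alpha}+o(s^2).
\end{equation}

\begin{lemma}
\label{l23}
Along a subsequence, either $b=o(s)$ or $j=o(s)$.
\end{lemma}
\begin{proof}
Put $j_0=s/(2k-1)$, so that $s+j_0=(s-j_0)/\alpha$. If $j \leq j_0$ we
may take $u=\lfloor b/\alpha \rfloor$ in (\ref{eu}), and get
$|E| \leq bn-b^2/(2\alpha)+o(s^2)$. Since $n>2s \geq s/\alpha$,
\begin{equation}
\label{ej}
(s-j)n-\frac{(s-j)^2}{2\alpha}
=sn-\frac{s^2}{2\alpha}-j\Big(n-\frac{s}{\alpha}\Big)-\frac{j^2}{2\alpha}
\leq g-\frac{j^2}{2\alpha}+o(s^2).
\end{equation}
As $|E| \geq g$, it follows that $j=o(s)$.

If $j>j_0$ take $u=s+j$. Then $|E| \leq f(j)+o(s^2)$, where
$$
f(x)=\frac{\alpha}{2}(s+x)^2+(s-x)(n-s-x).
$$
This function is convex, and $f(s)=2\alpha s^2 \leq |E|+o(s^2)$. The
value $f(j_0)$ is the left side of (\ref{ej}) with $j_0$ in place of $j$,
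so $f(j_0) \leq |E|-j_0^2/(2\alpha)+o(s^2)$. Writing
$j=\lambda j_0+(1-\lambda)s$ with $\lambda=b/(s-j_0)$, we conclude that
$|E| \leq |E|-\lambda j_0^2/(2\alpha)+o(s^2)$. Thus $\lambda=o(1)$ and
$b=o(s)$.
\end{proof}

We treat the two possibilities separately.
\vspace{0.2cm}

\noindent
{\bf Case 1:}\, $b=o(s)$. Taking $u=2s$ in (\ref{eu}) gives
$s(n-s) \leq 2\alpha s^2+o(sn)$, and hence
$n \leq (1+2\alpha+o(1))s$. In particular only $o(s^2)$ edges meet $B$.
For each $\delta>0$ there is a $C_\delta$ so that
$\ex(a,H) \leq (\alpha/2+\delta)a(a-1)+C_\delta a$ for all $a$. Therefore
$$
|E| \leq \frac{\alpha}{2}\sum_{i=1}^m a_i(a_i-1)+o(s^2)
\leq \alpha a_1 s+o(s^2),
$$
and (\ref{elow}) implies that $a_1 \geq 2s-o(s)$. Put
$$
r=2s+1-|B \cup A_1|=b+\sum_{i=2}^m (a_i-1).
$$
Then $0 \leq r=o(s)$. There are $n-2s-1+r \leq (2\alpha-1+o(1))s$
vertices outside $B \cup A_1$, each of degree at most $r$. By Lemma
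\ref{l21},
$$
|E| \leq \ex(2s+1-r,H)+(2\alpha-1+o(1))rs
\leq \ex(2s+1,H)-(1-o(1))rs.
$$
Hence $r=0$. All edges lie in $A_1$, which has $2s+1$ vertices, so $G$ is
standard.
\vspace{0.2cm}

\noindent
{\bf Case 2:}\, $j=o(s)$. Put $Y=V-B$. Then $|Y|=n-s+j>s$, every vertex
of $Y$ has at most $2j$ neighbors in $Y$, and
$e(Y) \leq \binom{2j+1}{2}=o(s^2)$. We begin with the approximate
structure of $G$.

\begin{claim}
\label{c24}
There is a partition of $B$ into sets $B_1,\ldots,B_{k-1}$ of size
$s/(k-1)+o(s)$ so that only $o(s^2)$ pairs of vertices from distinct sets
among $B_1,\ldots,B_{k-1},Y$ are non-adjacent. Moreover,
\begin{enumerate}
\item[(a)] every vertex of $Y$ has $o(s)$ non-neighbors in $B$, and
\item[(b)] every vertex of $B$ has at most $s/(k-1)+o(s)$ non-neighbors
in $V$.
\end{enumerate}
\end{claim}
\begin{proof}
Take a set $U \supset B$ of size $u=\lfloor s/\alpha \rfloor$, and let
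$z$ be the number of non-adjacent pairs between $B$ and $V-U$. Then
$|E| \leq e(U)+s(n-u)-z+o(s^2)$, so by (\ref{elow})
$$
e(U)-z \geq \alpha u^2/2-o(s^2).
$$
It follows that $z=o(s^2)$ and that $G_U$ differs in $o(s^2)$ edges from
a balanced complete $k$-partite graph. The set $U-B$ has $u/k+o(s)$
vertices and spans $o(s^2)$ edges, so up to $o(s)$ vertices it is one of
the $k$ classes. The other classes, adjusted by $o(s)$ vertices, form the
required partition of $B$.

By averaging, there are $h+1$ vertices in $Y$ with $o(s)$ non-neighbors
in $B$. Given $y \in Y$, take $h$ of them other than $y$, and replace the
neighborhood of $y$ by their common neighborhood in $B$. The new graph is
$H$-free by Lemma \ref{l21}, and has no edges between distinct sets
$A_i$. As $G$ is extremal, the degree of $y$ in $G$ is at least $b-o(s)$.
Since $|N_Y(y)| \leq 2j$, (a) follows. Similarly, there are $h+1$
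vertices in $B_1$ with $o(s)$ non-neighbors outside $B_1$, and the
neighborhood of any $v \in B$ may be replaced by the common neighborhood
in $V-\{v\}$ of $h$ of them other than $v$. This gives (b).
\end{proof}

Let $W$ be the set of vertices of $B$ with more than $|Y|/(2h)$
non-neighbors in $Y$, and put $w=|W|$. By Claim \ref{c24}, $w=o(s)$, and
if $w>0$ then $|Y| \leq 3hs$. Any $h$ vertices of $B-W$ have at least
$|Y|/2 \geq h$ common neighbors, so $G_{B-W}$ is $\F$-free. Let $W'$
consist of the vertices of $W$ with fewer than $s/(4h)$ neighbors in $Y$.

\begin{claim}
\label{c25}
$|W-W'|=O(1)$, and $W=W'$ if $q=1$. If $k \geq 3$ then $W'$ is empty.
If $k=2$ then any $h$ or fewer vertices of $Y \cup W'$ have at least
$s/2$ common neighbors in $B$, and hence $G_{Y \cup W'}$ is $\F$-free.
\end{claim}
\begin{proof}
By (b), a vertex of $W$ has at most $s/(k-1)-s/(2h)+o(s)$ non-neighbors
in $B$, and thus at least $s/(4h)$ neighbors in every $B_i$. The
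assertions about $W-W'$ follow by applying Lemma \ref{l22} to
$B_1,\ldots,B_{k-1},Y$. A vertex of $W'$ has more than $s-s/(4h)$
non-neighbors in $Y$. For $k \geq 3$ this contradicts (b). For $k=2$ it
leaves at most $s/(4h)+o(s)$ non-neighbors in $B$, which together with
(a) gives the last assertion.
\end{proof}

Note that when $k=2$ the family $\F$ contains a subgraph of $K_{q,h}$,
so every $\F$-free graph is $K_{q,h}$-free.

Let $J$ be a smallest subset of $B$ for which $G_{B-J}$ is $\F$-free,
and put $\tau=|J|$.

\begin{claim}
\label{c26}
$\tau \leq w \leq \tau+O(1)$.
\end{claim}
\begin{proof}
The first inequality holds since $G_{B-W}$ is $\F$-free. For the second
it is enough, by Claim \ref{c25}, to show that $|W'-J|<q$ when $k=2$.
Any $q$ vertices of $W'-J$ would have at least $s/2-\tau \geq h$ common
neighbors in $B-J$, giving a copy of $K_{q,h}$ in $G_{B-J}$.
\end{proof}

We next show that on average the vertices of $Y$ miss almost $\tau$
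vertices of $B$, or more. For $y \in Y$ let $M(y)=B-N_B(y)$, and define
$$
\sigma(y)=\max\{0,\tau-|M(y)|\}, \qquad \sigma=\sum_{y \in Y}\sigma(y).
$$

\begin{claim}
\label{c27}
If $k \geq 3$ then $\sigma=O(\tau)$. If $k=2$ then
$\sigma=O(\tau s^{1-1/q})$, and if in addition $H$ is color-critical then
$\sigma=e(Y)=0$.
\end{claim}
\begin{proof}
Put $d(y)=|N_{W'}(y)|$. Since $|M(y)|=w-|N_W(y)|+|M(y)-W|$ and
$\tau \leq w$, every $y$ with $\sigma(y)>0$ satisfies
\begin{equation}
\label{esig}
\sigma(y)+|M(y)-W| \leq |N_W(y)| \leq d(y)+O(1).
\end{equation}
If $k=2$ and $H$ is color-critical then $q=1$ and some member of $\F$ has
just one edge. By Claim \ref{c25} the set $Y \cup W$ is then independent,
so $e(Y)=0$, and $\sigma=0$ by (\ref{esig}).

For the other assertions we may assume that $\tau \geq 1$. Then
$1 \leq w=O(\tau)$ and $|Y|=O(s)$. Fix a set $S \subseteq W$ with
$|S \cap W'|<q$, and consider the vertices $y \in Y$ with $\sigma(y)>0$
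and $N_W(y)=S$. We show that their number is bounded by a constant
independent of $S$. Their sets $M(y)$ agree on $W$, and by (\ref{esig})
have $O(1)$ elements outside $W$. If there are sufficiently many of them,
the Sunflower Lemma supplies $y_1,\ldots,y_{2h}$ and a set $Z$, contained
in every $M(y_i)$, so that the sets $M(y_i)-Z$ are pairwise disjoint. As
$|Z| \leq |M(y_1)|<\tau$, the graph $G_{B-Z}$ contains a copy of a member
of $\F$. This copy meets at most $h$ of the sets $M(y_i)-Z$. Its vertices
therefore have $h$ common neighbors among the $y_i$, which is impossible.

Each of the vertices just considered has $\sigma(y)=O(1)$, by
(\ref{esig}). If $k \geq 3$ then $W'$ is empty and there are $O(1)$ sets
$S$, so $\sigma=O(1)$, as needed.

If $k=2$ there are $O(w^{q-1})$ sets $S$, so the vertices with $d(y)<q$
contribute $O(w^{q-1})$ to $\sigma$. For a vertex with $d(y) \geq q$,
(\ref{esig}) gives $\sigma(y)=O\big(\binom{d(y)}{q}\big)$. Since
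$G_{Y \cup W'}$ is $K_{q,h}$-free,
$\sum_{y \in Y} \binom{d(y)}{q} \leq h\binom{w}{q}$. Altogether
$\sigma=O(w^q)$. On the other hand, by (\ref{esig}) and the
K\H{o}v\'ari-S\'os-Tur\'an Theorem,
$$
\sigma \leq \sum_{y \in Y} d(y)+O(s)=O(s+ws^{1-1/q}).
$$
Using the first bound if $w \leq s^{1/q}$ and the second otherwise, we get
$\sigma=O(ws^{1-1/q})=O(\tau s^{1-1/q})$.
\end{proof}

We can now count the edges. Put $p=j+\tau=o(s)$, so that $|B-J|=s-p$ and
$\tau+|Y|=n-s+p$. Then
$$
e(B) \leq \ex(s-p,\F)+\tau(s-p)+p^2/2,
$$
and each $y \in Y$ has at most $s-p+\sigma(y)$ neighbors in $B$. Since
$(s-p)(n-s+p)=s(n-s)-p(n-2s+p)$, we obtain
\begin{equation}
\label{efin}
0 \leq |E|-g \leq \sigma+e(Y)-p\Big(n-2s+\frac{p}{2}\Big)
-\big[\ex(s,\F)-\ex(s-p,\F)\big].
\end{equation}
If $p=0$ then $b=s$, $Y$ is independent and $G_B$ is $\F$-free, so $G$,
being extremal, is standard. Suppose, then, that $p \geq 1$.

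If $k \geq 3$, the term in square brackets is at least $(1/2-o(1))ps$ by
Lemma \ref{l21}, whereas $\sigma+e(Y)=O(p^2)=o(ps)$. This contradicts
(\ref{efin}).

If $k=2$, the term in square brackets is nonnegative. For color-critical
$H$, Claim \ref{c27} again contradicts (\ref{efin}). In general $G_Y$ is
$K_{q,h}$-free and has at most $3j$ non-isolated vertices, so
$e(Y)=O(j^{2-1/q})$. Thus $\sigma+e(Y) \leq C_1ps^{1-1/q}$ for some
constant $C_1$, and
$$
0 \leq |E|-g \leq p\Big(C_1s^{1-1/q}-(n-2s)-\frac{p}{2}\Big).
$$
Therefore $n-2s \leq C_1s^{1-1/q}$ and $|E|-g \leq C_1^2s^{2-2/q}/2$.
This is (\ref{egoal}), and Theorems \ref{t11} and \ref{t12} follow.
\hfill $\Box$

\section{Tightness}
In this section we prove Theorem \ref{t13}. To bound the first term in
(\ref{emain}) we use an estimate which belongs to the structure theory of
\cite{Er,Si}, and follows quickly from the lemmas above.

\begin{lemma}
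\label{l31}
If $\chi(H)=3$ then $\ex(x,H) \leq x^2/4+2\,\ex(x,\F)+O(x)$. If $q(H)=1$
and $x$ is large, the term $O(x)$ can be omitted.
\end{lemma}
\begin{proof}
An extremal graph has minimum degree at least
$\ex(x,H)-\ex(x-1,H) \geq (1/2-o(1))x$, and differs in $o(x^2)$ edges
from a balanced complete bipartite graph with classes $U_1,U_2$. Let
$V_i$ be the set of all vertices with fewer than $x/(8h)$ neighbors in
$U_i$. These two sets are disjoint, and $V_i$ contains all but $o(x)$
vertices of $U_i$. By the degree bound, any $h$ vertices of $V_i$ have at
least $x/4$ common neighbors in $U_{3-i}$. Hence $V_i$ spans an $\F$-free
graph, which has at most $\ex(x,\F)$ edges by Lemma \ref{l21}. By Lemma
\ref{l22} there are only $O(1)$ vertices outside $V_1 \cup V_2$, and none
if $q(H)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t13}]
Let $N$ be sufficiently large as a function of $q$ and $c$. The graph $H$
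consists of two disjoint copies of $K_{N,N}$, with classes $P,P'$ and
$Q,Q'$, together with a bipartite graph $R_1$ between $P$ and $Q$ and a
bipartite graph $R_2$ between $P$ and $Q'$, specified below. The sets
$P' \cup Q'$ and $P' \cup Q$ are independent, so up to isolated vertices
both $R_1$ and $R_2$ belong to $\F$. All edges of $R_1$ will meet a set
$Q_0 \subset Q$ of size $q$. Thus
$$
Q_0, \qquad P \cup (Q-Q_0), \qquad P' \cup Q'
$$
is a proper coloring. There will also be $q$ disjoint triangles in $H$,
showing that $\chi(H)=3$ and $q(H)=q$.
\vspace{0.2cm}

\noindent
{\bf Case 1:}\, $q=1$. Here $n=2s+c$. Put $t=2c+1$. Let $R_1$ be a star
with $t$ edges centered in $Q$, and let $R_2$ be a matching with $t$
edges covering the leaves of this star. Then $H$ contains a triangle.
Let $\kappa$ be the largest number of edges of a graph whose maximum
degree and matching number are both smaller than $t$. For large $x$ we
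have $\ex(x,\F) \leq \kappa$. By Lemma \ref{l31}, for large $s$ the right
side of (\ref{emain}) is at most
$$
\max\{s(s+1)+2\kappa,\ s(s+c)+\kappa\}=s(s+c)+\kappa.
$$

Take a complete bipartite graph with classes $X$ of size $s-c$ and $Y$
of size $s+2c$. Place in $X$ a graph with $\kappa$ edges as above, and
place in $Y$ one copy of $K_t$. The resulting graph $G$ has matching
number at most $(s-c)+c=s$, and its number of edges is
$$
(s-c)(s+2c)+\kappa+c(2c+1)=s(s+c)+\kappa+c.
$$
It remains to check that $G$ is $H$-free. All degrees in $G_X$ and $G_Y$
are smaller than $t$. Therefore, in any copy of $K_{N,N}$ with
$N \geq 2t$ one class lies in $X$ and the other in $Y$. In a copy of $H$
the set $P$ would thus lie on the same side as $Q$ or $Q'$. This is
impossible, as neither $G_X$ nor $G_Y$ contains $R_1$ or $R_2$.
\vspace{0.2cm}

\noindent
{\bf Case 2:}\, $q \geq 2$. Let $D$ be the tree on $2q+2$ vertices with
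two adjacent vertices of degree $q+1$. Let $R_1=K_{q,N}$ join $Q_0$ to
all of $P$, and let $R_2$ consist of $2q-1$ disjoint copies of $D$. Each
vertex of $Q_0$ forms a triangle with each edge of $R_2$, so $H$ contains
$q$ disjoint triangles.

We first bound the right side of (\ref{emain}). A graph with $x$ vertices
and more than $qx$ edges has a subgraph of minimum degree at least $q+1$
and average degree exceeding $2q$. In it, a vertex of degree at least
$2q+1$ and any of its neighbors are the centers of a copy of $D$. So
$\ex(x,D) \leq qx$. In an $\F$-free graph on $x \geq h$ vertices, a
maximal collection of disjoint copies of $D$ covers a set $S$ of $O(1)$
vertices. At most $qx$ edges avoid $S$, and as there is no $K_{q,N}$, only
$O(1)$ vertices have $q$ or more neighbors in $S$. Hence
$\ex(x,\F) \leq (2q-1)x+O(1)$. Lemma \ref{l31} now gives
$\ex(2s+1,H) \leq s^2+O(s)$, which is less than $s(n-s)$ since
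$n-2s \to \infty$. The right side of (\ref{emain}) is therefore at most
\begin{equation}
\label{erhs}
s(n-s)+(2q-1)s+O(1).
\end{equation}

Put $w=\lfloor s^{1/q}/(4c) \rfloor$ and $\mu=2(4c)^q q!$. Then
$\mu\binom{w}{q} \geq n-s$ for large $s$, and we may assume that
$N>\mu+2q$. Define $G$ on disjoint sets $X,W,Y$ of sizes $s-w$, $w$ and
$n-s$ as follows. Join $X$ completely to $W \cup Y$, and place in $X$ as
many disjoint copies of $K_{2q+1}$ as possible. Join each vertex of $Y$
to exactly $q$ vertices of $W$, using each $q$-subset of $W$ at most
$\mu$ times. All edges meet $X \cup W$, so the matching number is at most
$s$. Since $w(n-2s+w) \leq s/3$, the number of edges is
$$
(s-w)(n-s+w)+q(s-w)+q(n-s)-O(1) \geq s(n-s)+(2q-1/3-o(1))s,
$$
which exceeds (\ref{erhs}).

To see that $G$ is $H$-free, note that $G_X$ has maximum degree $2q$ and
contains no $D$. The graph $G_{W \cup Y}$ contains no $K_{q,\mu+1}$, and
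no $D$, as each of its edges has an end of degree $q$. Consider a copy of
$K_{N,N}$ in $G$. One of its classes has at most $\mu$ vertices in
$W \cup Y$, and hence more than $2q$ in $X$. The other class must then
lie entirely in $W \cup Y$, and this forces the first to have at most
$q-1$ vertices outside $X$. Call the first class inner and the second
outer.

In a copy of $H$, the class $P$ is of the same type as $Q$ or as $Q'$.
If this type is outer then $G_{W \cup Y}$ contains $R_1$ or $R_2$, which
it does not. If $P$ and $Q$ are inner then some vertex of $Q_0$ lies in
$X$, and has at least $N-q+1>2q$ neighbors there. If $P$ and $Q'$ are
inner then at most $2q-2$ vertices of $R_2$ lie outside $X$, so one of
its $2q-1$ copies of $D$ lies in $X$. Both are impossible, and the proof
is complete.
\end{proof}

For a general $3$-chromatic $H$ we have not determined the exact value of
$\ex_s(n,H)$ when $n-2s=O(s^{1-1/q})$. Theorem \ref{t12} gives it up to
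an additive error of $O(s^{2-2/q})$, and the examples above show that an
exact answer has to involve non-standard graphs.

\begin{thebibliography}{99}

\bibitem{AF}
N. Alon and P. Frankl, Tur\'an graphs with bounded matching number,
J. Combin. Theory Ser. B 165 (2024), 223--229.

\bibitem{Er}
P. Erd\H{o}s, On some new inequalities concerning extremal properties of
graphs, in: Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic
Press, 1968, 77--81.

\bibitem{EG}
P. Erd\H{o}s and T. Gallai, On maximal paths and circuits of graphs,
Acta Math. Acad. Sci. Hungar. 10 (1959), 337--356.

\bibitem{ER}
P. Erd\H{o}s and R. Rado, Intersection theorems for systems of sets,
J. London Math. Soc. 35 (1960), 85--90.

\bibitem{ES}
P. Erd\H{o}s and A. H. Stone, On the structure of linear graphs,
Bull. Amer. Math. Soc. 52 (1946), 1087--1091.

\bibitem{FWY}
L. Fu, J. Wang and W. Yang, The maximum number of edges in a
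$\{K_{r+1},M_{k+1}\}$-free graph, Discuss. Math. Graph Theory 44 (2024),
1617--1629.

\bibitem{Ge}
D. Gerbner, On Tur\'an problems with bounded matching number,
J. Graph Theory 106 (2024), 23--29.

\bibitem{KST}
T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of
K. Zarankiewicz, Colloq. Math. 3 (1954), 50--57.

\bibitem{LGW}
J. Liu, M. Guo and X. Wang, Tur\'an problems with bounded matching number
in $k$-uniform hypergraphs, arXiv:2609.24353.

\bibitem{LP}
L. Lov\'asz and M. D. Plummer, Matching Theory, North-Holland, 1986.

\bibitem{Si}
M. Simonovits, A method for solving extremal problems in graph theory,
stability problems, in: Theory of Graphs (Proc. Colloq., Tihany, 1966),
Academic Press, 1968, 279--319.

\bibitem{Tu}
P. Tur\'an, On an extremal problem in graph theory (in Hungarian),
Mat. Fiz. Lapok 48 (1941), 436--452.

\bibitem{ZC}
X. Zhu and Y. Chen, Extremal problems for a matching and any other graph,
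arXiv:2307.11983.

\bibitem{Zy}
A. A. Zykov, On some properties of linear complexes (in Russian),
Mat. Sbornik 24 (1949), 163--188.

\end{thebibliography}

\end{document}
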